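\documentclass[aps,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Lossless decoding of hybrid angular momentum qubits and the limits of resilience to strong turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\textbf{Hybrid qubits made of the polarization and orbital angular momentum of a photon need no shared reference frame, and survive a thin turbulent layer if the scattered photons are discarded. It has remained open how well they, or any competing encoding, can do in a thick medium. Here, we obtain the exact error of a decoder that keeps every photon, for turbulence of any strength and spectrum. We then bound all single-photon encodings in polarization and transverse profile. Two separated layers already rule out unit fidelity, even with post-selection. For wide beams in strong, uniform power-law turbulence, we determine the least failure probability to leading order. A ring-shaped hybrid qubit decoded by one $q$-plate attains it for a quadratic structure function, and comes within a constant factor of it for Kolmogorov turbulence.}
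\end{abstract}

\maketitle

A free-space quantum link has to cope with the motion of its terminals and with the air between them. Polarization is almost unaffected by air, but it can only be read out if both parties agree on their transverse axes. Hybrid states of polarization and orbital angular momentum (OAM) with zero total angular momentum remove this requirement \cite{aolita07}. They are prepared and decoded with $q$-plates \cite{marrucci06,dambrosio12} and have been used for quantum key distribution \cite{vallone14}. The price is a spatial structure that turbulence distorts \cite{paterson05}.

Far\'{\i}as \textit{et al.} \cite{farias15} showed that, when turbulence acts as a single phase screen, a $q$-plate and a single-mode fiber recover the qubit with unit fidelity, with a success probability that decays as turbulence grows. Later work found that vector modes suffer the same crosstalk as scalar ones \cite{cox16}, although their nonseparability \cite{nape22} and topology \cite{peters26} are robust. Closest to our receiver is that of Zhu \textit{et al.} \cite{zhu21}, who sent classical symbols through moderately strong turbulence and read them with a polarization-dependent phase mask and multimode detectors. The underlying cancellation of a common phase screen has recently been proposed for key distribution \cite{talari26}. To our knowledge, there is no exact expression for the error of such a receiver in a general thick medium, and no bound on what better encodings and receivers could achieve.

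Here, we provide both. The intuition is that the transverse profile serves as a reference frame for the polarization, in the sense of Ref.~\cite{bartlett09}: the azimuth at which a photon is found tells the receiver how to orient it. On average, turbulence deflects the photon at random. A deflection does not displace the photon in the plane where it occurs, so a $q$-plate placed at the image of that plane makes no error. In a thick medium no single plane works for all deflections. We compute the remaining error, and show that in strong turbulence every other scheme faces a similar problem of estimating an angle.

\section*{Results}

Consider a paraxial photon of wavenumber $k$ that travels from $z=0$ to $z=L$. We factor out vacuum propagation, so that its transverse position in the plane $z$ is the operator $x(z)=x+zp$, with $[x_i,p_j]=i\delta_{ij}/k$. Transverse vectors will often be treated as complex numbers. The medium is a sequence of independent phase screens $\phi_j$ in planes $z_j$, which do not act on polarization. The continuum limit of this model is the usual Markov approximation, which includes strong scintillation \cite{andrews}. We assume only that each coherence function
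$\mu_j(r)=\E\, e^{i\phi_j(x+r)-i\phi_j(x)}$
is continuous and independent of $x$, where $\E$ is the ensemble average.

An averaged screen multiplies the density matrix $\varrho(x,x')$ by $\mu_j(x-x')$. Since $\mu_j$ is positive definite, Bochner's theorem gives $\mu_j(r)=\E\,e^{ikv_j\cdot r}$ for a random deflection angle $v_j$. By independence, the whole averaged channel is
\begin{equation}
\Lambda(\varrho)=\E\,W\varrho W^\dagger,\qquad W=\exp\Big[ik\sum_j v_j\cdot x(z_j)\Big].
\label{channel}
\end{equation}
The commutation relations give
\begin{equation}
W^\dagger x(z_0)W=x(z_0)+Y,\qquad Y=\sum_j(z_0-z_j)v_j .
\label{shift}
\end{equation}
This is the operator form of the known transport equation for the mean Wigner function \cite{fannjiang,coatanhay26}. It involves no ray approximation.

The receiver's frame is rotated by an unknown, uniformly distributed angle $\theta$. The rotation acts as $U_\theta=e^{-i\theta(\hat l+\hat\sigma)}$, where $\hat l$ is the OAM and $\hat\sigma=\ket{L}\bra{L}-\ket{R}\bra{R}$ is the helicity. A \emph{scheme} consists of any channel that encodes a qubit into the polarization and transverse profile of the photon, and any decoding operation, which may discard the photon. Neither depends on $\theta$ or on the realization of the medium. When half of a Bell pair is sent, let $P$ be the probability that the photon is accepted and $1-\epsilon$ the fidelity of the accepted pair. The probability of a loss or an error is
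\begin{equation}
\mathcal{E}=1-P(1-\epsilon).
\end{equation}
For $P=1$, the fidelity averaged over input qubits is $\mathcal F=1-2\epsilon/3$ \cite{horodecki99}.

\textbf{Hybrid Qubits without Post-selection.} The logical states are
\begin{equation}
\ket{0}_h=\ket{R}\ket{\varphi_+},\qquad \ket{1}_h=\ket{L}\ket{\varphi_-},
\end{equation}
where, in the absence of turbulence, $\varphi_\pm=g(r)e^{\pm i\vartheta}$ in polar coordinates of a chosen plane $z_0$. The receiver images this plane onto a $q$-plate and ignores the spatial mode afterwards. Up to a fixed exchange of $R$ and $L$, the plate acts as $Q=e^{i\vartheta\hat\sigma}$. Since $QU_\theta=e^{-i\theta\hat l}Q$, the output polarization does not depend on $\theta$, however distorted the beam is.

The populations of $R$ and $L$ are unchanged. By Eq.~(\ref{shift}), their coherence is multiplied by
\begin{equation}
c=\mathrm{Tr}\big[e^{-2i\vartheta}\Lambda(\ket{\varphi_+}\bra{\varphi_-})\big]
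=\E\int d^2x\,|g|^2\,\frac{1+\bar\zeta}{1+\zeta},\qquad \zeta=\frac{Y}{x},
\end{equation}
where we used $e^{2i\vartheta}=x/\bar x$. The integral over the azimuth of $x$ averages over the phase of $\zeta$. For $|\zeta|<1$ the fraction equals $(1+\bar\zeta)\sum_{n\geq0}(-\zeta)^n$, with average $1-|\zeta|^2$. For $|\zeta|>1$ it equals $-(1+\bar\zeta)\sum_{n\geq1}(-\zeta)^{-n}$, with average zero. The link is therefore exactly a phase-flip channel, with flip probability $\epsilon=(1-c)/2$:
\begin{equation}
P=1,\qquad \epsilon=\frac12\,\E\Big\langle\min\Big(1,\frac{|Y|^2}{r^2}\Big)\Big\rangle .
\label{exact}
\end{equation}
The brackets denote the average over the unperturbed intensity $|g|^2$.

Equation (\ref{exact}) is our first result. It does not require weak, isotropic or Kolmogorov turbulence, and a decentering of the plate is included by adding it to $Y$. For a single layer anywhere on the path, placing $z_0$ at the layer gives $Y=0$. The unit fidelity of Ref.~\cite{farias15} is then obtained with unit probability. In every case, the two error rates of the BB84 protocol are $0$ and $\epsilon$.

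If the telescope misses a fraction $\eta$ of the light, it removes from the purified state a vector of norm $\sqrt\eta$. By the triangle inequality, $\mathcal E\leq\eta+(\sqrt\epsilon+\sqrt\eta)^2$, with $\epsilon$ given by Eq.~(\ref{exact}). We take $\eta=0$ in what follows.

\textbf{Power-law Turbulence.} Let a slab of thickness $dz$ have $\mu(r)=\exp[-b(z)|r|^\alpha dz]$, with $0<\alpha\leq2$. Kolmogorov turbulence has $\alpha=5/3$ and $b=1.457k^2C_n^2$, while $\alpha=2$ is the common quadratic model \cite{andrews}. Then
\begin{equation}
\E\,e^{iq\cdot Y}=e^{-(s_0|q|)^\alpha},\qquad s_0^\alpha=k^{-\alpha}\int_0^Lb(z)|z-z_0|^\alpha dz .
\end{equation}
For $\alpha<2$, this means that $Y$ is the sum of a Poisson process of kicks $K_i$ with intensity $s_0^\alpha\nu(K)d^2K$ \cite{sato}, where
\begin{equation}
\nu(K)=\frac{N_\alpha}{|K|^{2+\alpha}},\qquad N_\alpha=\frac{\alpha\,2^{\alpha}\,\Gamma(1+\alpha/2)}{2\pi\,\Gamma(1-\alpha/2)} .
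\end{equation}
If the kicks are given up to their signs, the mean of $|Y|^2$ is $\sum_i|K_i|^2$. The function $\min(1,\cdot)$ is concave and subadditive, so
\begin{equation}
\E\min\Big(1,\frac{|Y|^2}{r^2}\Big)\leq \E\sum_i\min\Big(1,\frac{|K_i|^2}{r^2}\Big)
=\frac{4\pi N_\alpha}{\alpha(2-\alpha)}\Big(\frac{s_0}{r}\Big)^\alpha .
\label{jensen}
\end{equation}
It follows that, at every strength,
\begin{equation}
\epsilon\leq\frac{2^{\alpha-1}\Gamma(1+\alpha/2)}{\Gamma(2-\alpha/2)}\,s_0^\alpha\,\langle r^{-\alpha}\rangle .
\label{power}
\end{equation}
This also holds for $\alpha=2$, where $\E|Y|^2=4s_0^2$. The ratio of the two sides tends to one as $s_0\to0$, by Eq.~(\ref{small}) in the Methods for $\alpha<2$ and by monotone convergence for $\alpha=2$.

From now on $b$ is constant. Three lengths describe the link: the Fresnel length $r_F$, the turbulent spread $s$, and the beam radius $a$ at the terminals,
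\begin{equation}
r_F^2=\frac Lk,\qquad s^\alpha=\frac{bL^{1+\alpha}}{k^\alpha},\qquad
a^2=\frac12\big\langle|x(0)|^2+|x(L)|^2\big\rangle .
\label{lengths}
\end{equation}
The last average is taken in vacuum, for a maximally mixed input qubit. For Kolmogorov turbulence, $(s/r_F)^{5/3}\approx1.18\,\sigma_R^2$, with $\sigma_R^2$ the Rytov variance. Thus $s\gg r_F$ is the regime of strong scintillation.

Equation (\ref{power}) suggests imaging the midpoint, where $s_0^\alpha=s^\alpha/[2^\alpha(1+\alpha)]$, and keeping the light away from the axis. We take $g\propto r^m\exp[-(m+1)r^2/2\rho^2]$ in that plane, still with OAM $\pm1$. Gaussian integrals give
\begin{equation}
\langle r^2\rangle=\rho^2,\qquad \langle r^{-2}\rangle=\frac{m+1}{m\rho^2},\qquad k^2\langle|p|^2\rangle=\frac{(m+1)^2}{m\rho^2}.
\end{equation}
With $m=2\rho^2/r_F^2$, the beam is a ring with $a^2=\rho^2+\frac12r_F^2(1+1/m)^2$. Using $\langle r^{-\alpha}\rangle\leq\langle r^{-2}\rangle^{\alpha/2}$, we find
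\begin{equation}
\mathcal E=\epsilon\leq\beta_\alpha\Big(1+\frac1m\Big)^{\alpha/2}\Big(\frac s\rho\Big)^\alpha,\qquad
\beta_\alpha=\frac{\Gamma(1+\alpha/2)}{2(1+\alpha)\Gamma(2-\alpha/2)} .
\label{ring}
\end{equation}
Here $\beta_2=1/6$ and $\beta_{5/3}\approx0.190$. For $a\gg r_F$ the bound becomes $\beta_\alpha(s/a)^\alpha$.

As an example, take a wavelength of 795 nm, $L=3$ km, $C_n^2=10^{-14}\,\mathrm{m}^{-2/3}$ and $\rho=15$ cm. Then $\sigma_R^2\approx3.25$ and $s\approx4.4$ cm, and the ring radius is about eight Fried parameters. Equation (\ref{ring}) guarantees $\epsilon<2.5\%$ and $\mathcal F>0.983$ without discarding any photon.

\textbf{Comparison with Earlier Decoders.} It is convenient to use the phase-space coordinates $A=x(L/2)$ and $B=Lp$, for which $[A_i,B_j]=ir_F^2\delta_{ij}$. For a point $y=(A,B)$ we write $\|y\|^2=|A|^2+|B|^2/4$, so that $a^2=\langle\|y\|^2\rangle$. A deflection $v$ at $u=z/L-1/2$ shifts $y$ by $(-uK,K)$, with $K=Lv$. Thus $W=W(\xi)$ is a displacement by a random vector $\xi$ with characteristic function
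\begin{equation}
\exp\Big[-s^\alpha\int_{-1/2}^{1/2}|q_B-uq_A|^\alpha du\Big].
\label{char}
\end{equation}
For $\alpha=2$, $\xi$ is Gaussian, with variances $\sigma_A^2=s^2/6$ and $\sigma_B^2=2s^2$ per component. For $\alpha<2$, it is a sum of kicks $(-uK,K)$ with Poisson intensity $s^\alpha\nu(K)\,du\,d^2K$.

The fiber decoder of Refs.~\cite{dambrosio12,farias15} projects each helicity onto one spatial mode. Any two normalized modes satisfy Moyal's identity, $\int|\bra{\varphi'}W(\xi)\ket{\varphi}|^2d^4\xi=(2\pi r_F^2)^2$ \cite{folland}. The density of $\xi$ is at most a constant times $s^{-4}$, since Eq.~(\ref{char}) is integrable. Hence that decoder has
\begin{equation}
P\leq\mathrm{const}\times(r_F/s)^4
\label{fiber}
\end{equation}
for every choice of modes, and the constant is 3 for $\alpha=2$. In the regime $r_F\ll s\ll a$, its failure probability tends to one, while that of Eq.~(\ref{ring}) tends to zero.

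Multimode detection of a first-order Laguerre--Gauss beam, as in Ref.~\cite{zhu21}, is covered by Eq.~(\ref{power}). Such a beam, if collimated and wide, has $\langle r^{-\alpha}\rangle\simeq2^{\alpha/2}\Gamma(2-\alpha/2)a^{-\alpha}$. With the mask in the receiver plane, its leading error exceeds ours by the factor $2^{3\alpha/2}\Gamma(2-\alpha/2)$. This is about 5.2 for Kolmogorov turbulence and 8 for $\alpha=2$.

\textbf{Limits for Arbitrary Encodings.} We now allow all schemes. The following three statements are proved in the Methods.

(i) \emph{Suppose that the medium contains two screens in different planes whose deflections have full support, as power-law screens do. Then every scheme with $P>0$ has $\epsilon>0$.} Unit fidelity thus does not extend to a thick power-law medium, however weak.

(ii) \emph{For $\alpha=2$ and $s^2>\sqrt3\,r_F^2$, every scheme of radius at most $a$ satisfies}
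\begin{equation}
\mathcal E\geq\frac{s^2-\sqrt3\,r_F^2}{6a^2+4s^2},\qquad
\epsilon\geq P\,\frac{s^2-\sqrt3\,r_F^2}{6a^2+4s^2}.
\label{gauss}
\end{equation}
The first bound matches Eq.~(\ref{ring}) for $r_F\ll s\ll a$. The second shows that post-selection can then reduce the error at most in proportion to the fraction of photons kept.

(iii) \emph{Let $\mathcal E_{\rm opt}$ be the infimum of $\mathcal E$ over all schemes of radius at most $a$. As $r_F/s\to0$ and $s/a\to0$,}
\begin{equation}
\mathcal E_{\rm opt}=[\gamma_\alpha+o(1)]\,(s/a)^\alpha ,
\label{opt}
\end{equation}
\emph{where $\gamma_2=1/6$ and, for $\alpha<2$, $\gamma_\alpha=\min_{\|y\|=1}G_\alpha(y)>0$. This value is reached with $P=1$.}

The function in (iii) is
\begin{equation}
G_\alpha(A,B)=\frac14\int_{-1/2}^{1/2}\!du\int_{-1/2}^{1/2}\!du'\int_0^{2\pi}\!d\delta\;J\,
\Big[\nu(K)+\nu(K')-\big|\nu(K)+\nu(K')e^{2i\delta}\big|\Big],
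\label{G}
\end{equation}
where, with $X(u)=A+uB$,
\begin{equation}
K=\frac{(e^{i\delta}-1)X(u')}{u'-u},\qquad
K'=\frac{(e^{i\delta}-1)X(u)}{u'-u},\qquad
J=\frac{\big|\mathrm{Re}\,[(1-e^{-i\delta})X(u)\overline{X(u')}]\big|}{|u'-u|^3}.
\label{KK}
\end{equation}

Comparing Eqs.~(\ref{ring}) and (\ref{opt}), the ring-shaped hybrid qubit has the optimal exponent for every $\alpha$. For $\alpha=2$ it also has the optimal constant. For Kolmogorov turbulence the constant can be lowered. With $\kappa=2\sin(\delta/2)$, Eq.~(\ref{G}) gives
\begin{equation}
G_\alpha(1,0)=\frac{N_\alpha}{\alpha(1+\alpha)}\int_0^\pi \kappa^{-\alpha}(1-|\cos\delta|)\,d\delta .
\end{equation}
For $\delta\leq\pi/2$ we have $1-\cos\delta=\kappa^2/2$ and $\kappa\leq\delta$, and otherwise $\kappa\geq\sqrt2$. For $\alpha=5/3$, the integral is therefore at most $\frac38(\pi/2)^{4/3}+2^{-5/6}(\pi/2-1)<1.01$. Since $N_{5/3}<0.143$,
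\begin{equation}
0<\gamma_{5/3}<0.033 .
\end{equation}
The reason for this gain is that, for $\alpha<2$, errors come mostly from single large kicks. One kick shifts position and direction along the same line. A receiver that measures both can narrow $\theta$ down to at most two values, and Eq.~(\ref{G}) is the cost of choosing between them.

\section*{Discussion}

The resilience of hybrid qubits requires neither weak turbulence nor the conversion of errors into losses. A $q$-plate in a suitable image plane turns a thick turbulent link into the phase-flip channel of Eq.~(\ref{exact}), whose error can be made arbitrarily small by widening the beam. Multimode detection of vector beams is taken from Ref.~\cite{zhu21}, and conjugating an element to a turbulent layer is familiar from adaptive optics \cite{hardy}. The new results are the exact error, the ring design that follows from it, and the limits (i)--(iii).

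These results are theoretical and neglect absorption, background light and device imperfections. The limits concern one photon in a fixed temporal mode, so they do not constrain time-bin or multiphoton encodings, or links that use a beacon to track the medium or the frame. Statement (iii) assumes a uniform path and terminals much wider than the Fresnel length, which excludes typical satellite links. We have bounded the minimum $\gamma_{5/3}$ but have not evaluated it, and we give no rate of convergence in Eq.~(\ref{opt}) for $\alpha<2$. The optimum for $s\lesssim r_F$ remains open, as does the best conditional fidelity under heavy post-selection for $\alpha<2$.

\section*{Methods}

\textbf{Proof of (i).} The argument is an instance of the error-correction conditions \cite{knill97}. Two deflections in different planes are mapped linearly and invertibly onto $\xi\in\mathbb R^4$, so $\xi$ has full support. Suppose that $\epsilon=0$, and let $V$ and $D$ be any Kraus operators of the encoder and decoder. Then $DU_\theta W(\xi)V$ is a multiple of the identity for almost all $(\theta,\xi)$, and by continuity for all of them.

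The displacements act irreducibly, so their span is weakly dense in the bounded spatial operators \cite{folland}. Hence $D(O\otimes e^{-i\theta\hat\sigma})V$ is a multiple of the identity for every such operator $O$. Combining $\theta=0$ and $\theta=\pi/2$, the same is true of $D(O\otimes\ket R\bra R)V$ and $D(O\otimes\ket L\bra L)V$. If $O$ has rank one, these $2\times2$ matrices have rank at most one and must vanish. By linearity and density they vanish for all $O$, so $P=0$.

\textbf{Reduction to the estimation of an angle.} Take a rotationally symmetric Gaussian mode with variances $v_A,v_B$ per component, where $v_Av_B=r_F^4/4$. Its displaced copies define the heterodyne measurement of $(A,B)$. The second moments of the outcome $y_0$ exceed those of the state by $v_A,v_B$ per component. Measuring and then preparing the mode centered at $y_0$ is the same channel as a Gaussian displacement with variances $2v_A,2v_B$ \cite{weedbrook12}.

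Suppose that $\xi$ is the sum of such a displacement and an independent, rotationally symmetric remainder $\xi'$. The received spatial state can then be prepared from a classical variable distributed as
\begin{equation}
y=e^{i\theta}y_0+\xi'.
\label{classical}
\end{equation}
We can only help the decoder by giving it both $y$ and $y_0$. Let $\omega$ be the joint state of the retained half of the Bell pair and the polarization, conditioned on $y_0$. It does not depend on $\theta$ or $\xi'$. Given $(y_0,y)$, and up to a known rotation, the two qubits are in the state
\begin{equation}
\varrho=(1-h)\,\omega+h\,\hat\sigma\omega\hat\sigma,\qquad
h=\tfrac12\big(1-\big|\E[e^{2i\theta}\,|\,y_0,y]\big|\big).
\end{equation}

Filtering cannot bring the error below $h$ (compare Ref.~\cite{kent98}). Indeed, $\varrho_0=(\omega+\hat\sigma\omega\hat\sigma)/2$ is separable, and $2h\varrho_0\leq\varrho\leq2(1-h)\varrho_0$. Let $T_+$ and $T_-$ be the probabilities that the photon is accepted and that the pair is found, respectively, in the Bell state or orthogonal to it. Both are positive linear functionals. A separable state has Bell fidelity at most $1/2$, so $T_+(\varrho_0)\leq T_-(\varrho_0)$. Therefore
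\begin{equation}
hT_+(\varrho)\leq2h(1-h)T_+(\varrho_0)\leq2h(1-h)T_-(\varrho_0)\leq(1-h)T_-(\varrho).
\end{equation}
This says that $T_-\geq hT$, where $T=T_++T_-\leq1$ is the conditional acceptance probability. On averaging, $P=\E T$ and $P\epsilon\geq\E[hT]$. Now $1-T+hT\geq h$, and the Cauchy--Schwarz inequality gives $P^2\leq\E[hT]\,\E[T/h]$. Hence
\begin{equation}
\mathcal E\geq\E h\geq\frac1{\E[1/h]},\qquad \epsilon\geq\frac P{\E[1/h]} .
\label{reduction}
\end{equation}
The quantity $\E[h|y_0]$ is the least mean value of $\sin^2(\theta-\hat\theta)$ over all estimators $\hat\theta(y)$ in Eq.~(\ref{classical}). We call it the risk.

\textbf{Proof of (ii).} Put $\chi=\sqrt3\,r_F^2/s^2<1$, and choose $v_A=\chi\sigma_A^2/2$ and $v_B=\chi\sigma_B^2/2$. Then $\xi'$ is Gaussian with variances $(1-\chi)\sigma_{A}^2$ and $(1-\chi)\sigma_{B}^2$. We use a circular version of the van Trees argument \cite{gill95}. Let $f(\theta)$ be the posterior density, let $I=\int f'^2/f\,d\theta$, and choose $\hat\theta$ so that $c\equiv1-2h=\int f\cos2(\theta-\hat\theta)\,d\theta$. Integration by parts and the Cauchy--Schwarz inequality give
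\begin{equation}
2c=-\int f'\sin2(\theta-\hat\theta)\,d\theta\leq\sqrt{I(1-c^2)} .
\end{equation}
Thus $1/h\leq4/(1-c^2)\leq4+I$. The prior is uniform, so $\E I$ is the mean Fisher information of Eq.~(\ref{classical}). With $y_0=(A_0,B_0)$,
\begin{equation}
\E I=\frac1{1-\chi}\Big(\frac{\E|A_0|^2}{\sigma_A^2}+\frac{\E|B_0|^2}{\sigma_B^2}\Big)
\leq\frac{6a^2/s^2+2\chi}{1-\chi}.
\end{equation}
Hence $\E[1/h]\leq(4+6a^2/s^2)/(1-\chi)$, and Eq.~(\ref{reduction}) yields Eq.~(\ref{gauss}). Together with Eq.~(\ref{ring}), this also proves (iii) for $\alpha=2$. In the remainder, $\alpha<2$.

\textbf{Risk due to one kick.} Fix $\hat y=(A,B)$ with $\|\hat y\|=1$. Give $(\theta,u,K)$ the measure $dM=(2\pi)^{-1}\nu(K)\,d\theta\,du\,d^2K$, and suppose that one observes
\begin{equation}
y=(A',B')=(e^{i\theta}A-uK,\;e^{i\theta}B+K).
\label{onekick}
\end{equation}
We claim that $G_\alpha(\hat y)$ is the minimum of $\int\sin^2(\theta-\hat\theta(y))\,dM$ over estimators.

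For real $\tau$, put $Z(\tau)=A'+\tau B'=e^{i\theta}X(\tau)+(\tau-u)K$. Then $u$ is a root of the quadratic polynomial $|Z(\tau)|^2-|X(\tau)|^2$. For almost every $y$, there are at most two roots and each determines $\theta$ and $K$. The Jacobian of Eq.~(\ref{onekick}) is $|\mathrm{Re}[\bar Ke^{i\theta}X(u)]|$. It is nonzero almost everywhere, so $y$ has a density. It also equals half the modulus of the slope of the polynomial at $u$, which is the same at both roots.

If only one root lies in $[-1/2,1/2]$, there is no error. If both do, the two solutions $(\theta,u,K)$ and $(\theta+\delta,u',K')$ have weights $\nu(K)$ and $\nu(K')$, up to the common Jacobian. The best estimate then costs
\begin{equation}
\tfrac12\Big[\nu(K)+\nu(K')-\big|\nu(K)+\nu(K')e^{2i\delta}\big|\Big].
\end{equation}
Integrating this over $(\theta,u,K)$ counts each such $y$ twice, and by symmetry we may set $\theta=0$. The equations $Z(u)=X(u)$ and $Z(u')=e^{i\delta}X(u')$ give $K$ and $K'$ as in Eq.~(\ref{KK}). At fixed $u$, the change of variables from $K$ to $(\delta,u')$ is one-to-one outside null sets. Since
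\begin{equation}
\partial_\delta K=\frac{ie^{i\delta}X(u')}{u'-u},\qquad
\partial_{u'}K=-\frac{(e^{i\delta}-1)X(u)}{(u'-u)^2},
\end{equation}
its Jacobian is $J$. This proves the claim.

The function $X$ has at most one zero, so the integrand of Eq.~(\ref{G}) is positive almost everywhere and $G_\alpha>0$. Let $G_\alpha^\lambda$ be the same integral restricted to $|K|,|K'|>\lambda$. It is lower semicontinuous in $\hat y$ by Fatou's lemma, and it increases to $G_\alpha$ as $\lambda\to0$. Thus $G_\alpha$ is lower semicontinuous, and attains a positive minimum $\gamma_\alpha$ on the unit sphere. This minimum is finite, because $G_\alpha(1,0)$ is.

\textbf{Lower bound in (iii).} Fix a small $\eta>0$. Let $\xi_t$ denote the noise of Eq.~(\ref{char}) with $s$ replaced by $t$, and let $\mathcal R(\hat y,t)$ be the risk of $y=e^{i\theta}\hat y+\xi_t$.

The open sets $\{G_\alpha^\lambda>\gamma_\alpha-\eta\}$ grow as $\lambda\to0$ and cover the compact unit sphere, so one of them covers it. For this $\lambda$, reveal to the estimator all kicks with $|K|\leq\lambda$ and the number of larger ones. The event that this number is one already contributes
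\begin{equation}
\mathcal R(\hat y,t)\geq t^\alpha e^{-t^\alpha n_\lambda}G^\lambda_\alpha(\hat y),\qquad n_\lambda=\int_{|K|>\lambda}\nu\,d^2K .
\end{equation}
So there is a $t_0>0$ such that $\mathcal R\geq(\gamma_\alpha-2\eta)t^\alpha$ for all $\hat y$ and all $t\leq t_0$. Increasing $t$ adds independent noise and cannot lower the risk. By scaling, the risk for any $y_0$ and noise $\xi_{s'}$ with $s'\leq s$ is at least
\begin{equation}
(\gamma_\alpha-2\eta)\min\Big(t_0,\frac{s'}{\|y_0\|}\Big)^{\alpha}
\geq\frac{(\gamma_\alpha-2\eta)\,s'^\alpha}{(\|y_0\|^2+s^2/t_0^2)^{\alpha/2}} .
\label{risk}
\end{equation}

It remains to find the Gaussian component needed for the reduction. Split $\xi$ into two independent parts, of strengths $\eta s^\alpha$ and $s'^\alpha=(1-\eta)s^\alpha$. The density $\nu$ is a mixture of isotropic Gaussians of variance $\tau$, with weight proportional to $\tau^{-1-\alpha/2}d\tau$. Conditioned on the positions $u_i$ and variances $\tau_i$ of its kicks, the first part is therefore Gaussian. Its covariance along each transverse axis is
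\begin{equation}
\Sigma=\sum_i\tau_i\begin{pmatrix}u_i^2&-u_i\\-u_i&1\end{pmatrix}.
\end{equation}
Almost surely, this sum converges because $\alpha/2<1$, and is positive definite because kicks occur at distinct $u_i$. The law of $\Sigma/s^2$ does not depend on $s$. Hence the event $\Sigma\geq r_F^2\mathbf 1$ has probability $1-o(1)$ as $r_F/s\to0$.

On this event we apply the reduction with $v_A=v_B=r_F^2/2$ and $\xi'=\xi_{s'}$, and regard the leftover Gaussian noise as part of the decoder. The law of $y_0$ does not depend on $\Sigma$, and $\E\|y_0\|^2\leq a^2+5r_F^2/4$. Moreover, $\mathcal E$ is affine in the channel, and the right side of Eq.~(\ref{risk}) is convex and decreasing in $\|y_0\|^2$. Jensen's inequality gives, for every scheme,
\begin{equation}
\mathcal E\geq[1-o(1)]\,\frac{(\gamma_\alpha-2\eta)(1-\eta)\,s^\alpha}{(a^2+5r_F^2/4+s^2/t_0^2)^{\alpha/2}} .
\end{equation}
Taking the limit in (iii) and then $\eta\to0$ proves the lower bound.

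\textbf{Small-noise limit.} Let $H$ be bounded and uniformly continuous, with $|H(\xi)|\leq C\|\xi\|^2$. Let $n$ be independent of $\xi_t$, with $\E\|n\|^2=o(t^\alpha)$. Then
\begin{equation}
\lim_{t\to0}t^{-\alpha}\,\E H(\xi_t+n)=\int H(-uK,K)\,\nu(K)\,du\,d^2K .
\label{small}
\end{equation}
For $n=0$ and $H$ vanishing near the origin, this is the standard convergence to the L\'evy measure (Ref.~\cite{sato}, Corollary 8.9). In general, use a continuous cutoff to write $H=H_1+H_2$, where $H_1$ is supported in $\|\xi\|\leq2\lambda$ and $H_2$ vanishes for $\|\xi\|\leq\lambda$.

We have $|H_1(\xi_t+n)|\leq2C[\min(\|\xi_t\|^2,4\lambda^2)+\|n\|^2]$. By the argument of Eq.~(\ref{jensen}), its mean is $O(t^\alpha\lambda^{2-\alpha})+o(t^\alpha)$. In $H_2$, dropping $n$ changes the mean by $o(t^\alpha)$. Indeed, the event $\|\xi_t\|>\lambda/2$ has probability $O(t^\alpha)$, and uniform continuity applies there. Outside it, a change requires $\|n\|>\lambda/2$, which has probability $o(t^\alpha)$. Letting $\lambda\to0$ proves Eq.~(\ref{small}). The same proof applies to $Y$, and gives the asymptotic equality in Eq.~(\ref{power}) by dominated convergence in $r$.

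\textbf{Upper bound in (iii).} We use a ``measure and re-orient'' scheme \cite{bartlett09}. Let $\hat y=(A,B)$ minimize $G_\alpha$. The sender puts the qubit in the polarization of a Gaussian beam with $v_A=v_B=r_F^2/2$, centered at $a'\hat y$, where $a'^2=a^2-5r_F^2/4$. The receiver performs the heterodyne measurement on the spatial mode. In units of $a'$, the outcome is distributed as
\begin{equation}
y=e^{i\theta}\hat y+\xi_t+n,\qquad t=s/a',\qquad \E\|n\|^2=O(r_F^2/a^2)=o(t^\alpha).
\end{equation}
Given a rule $w(y)$ with $|w|\leq1$, the receiver draws $\hat\theta$ with $\E e^{2i\hat\theta}=w(y)$ and rotates the polarization back by $\hat\theta$. Then $P=1$, and $\epsilon$ is the mean of the cost $\frac12[1-\mathrm{Re}(\bar we^{2i\theta})]$, which is affine in $w$.

We combine two rules. The first is $w_0=\zeta^2/\max(|\zeta|^2,1/4)$, where now $\zeta=\bar AA'+\bar BB'/4$ for $y=(A',B')$. Its cost is at most a constant times $\min(1,\|y-e^{i\theta}\hat y\|^2)$, and so is integrable with respect to $M$. Let $\psi(y)\in[0,1]$ be continuous, equal to one within distance $\lambda$ of the circle $\{e^{i\theta}\hat y\}$, and zero beyond distance $2\lambda$. Since $y$ has a density under $M$, dominated convergence shows that the cost of $w_0$, integrated against $\psi\,dM$, is below any given $\eta>0$ for small $\lambda$.

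The measure $(1-\psi)dM$ is finite. With respect to it, the optimal one-kick rule can be approximated in the mean by a continuous rule $w_1$ of compact support, with integrated cost at most $\gamma_\alpha+\eta$. The rule $w=\psi w_0+(1-\psi)w_1$ thus has one-kick cost at most $\gamma_\alpha+2\eta$. Its cost at $y=e^{i\theta}\hat y+\xi$, averaged over $\theta$, is a function $H(\xi)$ that satisfies the hypotheses of Eq.~(\ref{small}). Therefore $\mathcal E\leq[\gamma_\alpha+2\eta+o(1)](s/a)^\alpha$. Since $\eta$ is arbitrary, this completes the proof of (iii).

\end{document}
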